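\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\V}{\operatorname{V}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The Liouville Property on Stationary\\ Random Graphs without Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Curien used entropy to prove that, almost surely, a stationary
random graph of subexponential growth carries no bounded harmonic function
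other than the constants. We give a short proof that needs only a product
martingale and Jensen's inequality. The method also shows that almost sure
subexponential growth is enough, with no moment assumption.
\end{abstract}

\section{Introduction}

A random rooted graph $(G,\rho)$ is stationary when its law is unaffected by
moving the root one step of simple random walk (see Section~\ref{defi}). A graph
is \emph{Liouville} when all its bounded harmonic functions are constant. Write
$\#B_G(\rho,n)$ for the number of vertices at distance at most $n$ from $\rho$.
The subject of this note is the main theorem of \cite{BC12}, which extends a
theorem of Avez on Cayley graphs \cite{Ave74}.

\begin{theorem}[Benjamini--Curien]\label{main}
If a stationary random graph $(G,\rho)$ satisfies
\begin{equation}\label{subexp}
 n^{-1}\,\mathbf{E}\big[\log \#B_G(\rho,n)\big]
 \underset{n\to\infty}{\longrightarrow}0,
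\end{equation}
then $G$ is Liouville with probability one.
\end{theorem}

Neither ergodicity, nor reversibility, nor a bound on the degrees is assumed.
The original proof adapts the entropy theory of random walks on groups
\cite{Ave74,Der80,KV83}. The shortest earlier argument we know of is that of
Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY15}, which combines entropy
with an inequality of Pinsker type.

Our proof can be told as a game. Place a gambler with one unit of money at each
vertex $z$ of $B_G(\rho,n)$. When the walk is at $x$, take the normalized
bounded harmonic function $f$ that varies most around $x$, and let the gambler
at $z$ stake the signed fraction $f(z)$ of her fortune on the next increment of
$f$. The game is fair, so the expected total fortune stays equal to
$\#B_G(\rho,n)$. But the gambler who sits where the walk will be at time $n$ has
been betting on the correct side, on average, all along. Unless the increments
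vanish, her fortune is exponentially large, so there must be exponentially many
gamblers.

This gives an inequality valid on every deterministic graph
(Proposition~\ref{key}), and Theorem~\ref{main} follows by taking its
expectation. Applying the ergodic theorem instead gives a stronger statement.

\begin{theorem}\label{quenched}
Let $(G,\rho)$ be any stationary random graph. Almost surely, either $G$ is
Liouville or
\[
 \liminf_{n\to\infty} n^{-1}\log \#B_G(\rho,n)>0 .
\]
\end{theorem}

When $\mathbf{E}[\log\deg(\rho)]<\infty$, this follows from the entropy
criterion in the form given in \cite[Section 2.3]{Sal22}. We have not seen it
stated without that assumption.

The rest of this section fixes notation. Section~\ref{links} compares the
argument with earlier ones and says where its ingredients come from; nothing in
it is used later. The whole proof of Theorem~\ref{main} is in
Section~\ref{proof}. Sections~\ref{extensions} and~\ref{appli} contain
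extensions and applications.

\subsection{Definitions}\label{defi}

Graphs are connected, locally finite and have at least one edge. Loops and
multiple edges are allowed. For $x,y$ in the vertex set $\V(G)$, let
$m(x,y)=m(y,x)$ be the number of oriented edges from $x$ to $y$, and let
$\deg(x)=\sum_y m(x,y)$. The simple random walk $(X_k)_{k\geq0}$ jumps from $x$
to $y$ with probability $m(x,y)/\deg(x)$. When it starts at $x$, its law and
expectation are written $\rP^G_x$ and $\rE^G_x$. We set
$\cF_k=\sigma(X_0,\dots,X_k)$. A function $f:\V(G)\to\mathbb{R}$ is
\emph{harmonic} if $\rE^G_x[f(X_1)]=f(x)$ for all $x$. In that case
$(f(X_k))_{k\geq0}$ is a martingale.

Let $\mathcal{G}_\bullet$ be the space of rooted graphs up to isomorphism, with
the local topology: $(G_j,\rho_j)\to(G,\rho)$ if there are radii $r_j\to\infty$
such that the rooted balls $B_{G_j}(\rho_j,r_j)$ and $B_G(\rho,r_j)$ are
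isomorphic for all large $j$. A random rooted graph is a Borel random element of
$\mathcal{G}_\bullet$. As in \cite{BC12}, the symbol $\mathbf{E}$ averages over
the graph, and $\mathbb{E}[\,\cdot\,]=\mathbf{E}[\rE^G_\rho[\,\cdot\,]]$ averages
over both the graph and the walk started at the root.

\begin{definition}
A random rooted graph $(G,\rho)$ is \emph{stationary} if $(G,X_1)$ has the same
law as $(G,\rho)$. The same is then true of $(G,X_k)$ for every $k$.
\end{definition}

\section{Connections with other arguments}\label{links}

\subsection{Entropy}

Let $H_n(G,\rho)$ be the Shannon entropy of $X_n$ under $\rP^G_\rho$ and let
$h_n=\mathbf{E}[H_n(G,\rho)]$. The earlier proofs of Theorem~\ref{main} use
\eqref{subexp} through its consequence $h_n=o(n)$. In \cite{BC12} one computes
the mean conditional entropy of the first steps of the walk given its distant
future, passes to the limit, and concludes that the tail $\sigma$-algebra is
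trivial. In \cite{BDKY15} one identifies $h_n-h_{n-1}$ with the mean mutual
information of $X_1$ and $X_n$, bounds by this information a distance between
the laws of walks started at neighboring vertices, and bounds by that distance
the increments of harmonic functions. See \cite{EK10} and
\cite[Appendix]{BDKY17} for this route on groups.

The proof below involves no entropy, no mutual information, no distance between
measures and no tail events. The $n$-step transition probabilities never appear
in it. Stationarity is applied once, to a function with values in $[0,1]$, and
this is why Theorem~\ref{quenched} needs no moment condition.

For groups, Bj\"orklund \cite{Bjo14} has shown without entropy theory that zero
speed implies the Liouville property. His argument is different from ours: it
relies on the Poisson boundary and its Radon--Nikodym cocycle.

\subsection{Gambling and prediction}

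The tools we use are borrowed. It is a classical principle that side information
taking $N$ values adds at most $\log N$ to the expected logarithm of a gambler's
fortune, see Kelly \cite{Kel56} and Barron and Cover \cite{BaC88}. This is the
gambling counterpart of the bound $H_n\leq\log\#B_G(\rho,n)$, and it is close to
the maximal inequality for finitely many martingales used in online learning
\cite{RST15}. Summing products $\prod_k(1+u_k)$ over a finite family, and
bounding one of them from below with $\log(1+u)\geq u-u^2$, is how Cesa-Bianchi,
Mansour and Stoltz analyze their algorithm \textsc{prod} \cite{CMS07}. A
martingale that acquires a drift once the endpoint of the walk is known also
appears in Peyre's proof of the Varopoulos--Carne bound \cite{Pey08}.

What we believe to be new is the choice of bets \eqref{bets}, which ties harmonic
functions directly to the volume.

\section{The Liouville property}

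\subsection{Proof of the theorem}\label{proof}

Let $\cH(G)$ be the set of harmonic functions $f:\V(G)\to[-\frac12,\frac12]$,
and put
\begin{equation}\label{gamma}
 \gamma(G,x)=\sup_{f\in\cH(G)}\rE^G_x\big[(f(X_1)-f(x))^2\big]\ \in[0,1].
\end{equation}
Since $G$ is connected, it is Liouville exactly when $\gamma(G,x)=0$ for all $x$.

The supremum is attained, and $\gamma$ is Borel on $\mathcal{G}_\bullet$. Indeed,
let $(G_j,x_j)\to(G,x)$ and $f_j\in\cH(G_j)$, and view the $f_j$ as functions on
larger and larger balls of $G$. A subsequence converges pointwise to an element
of $\cH(G)$, and the expectations in \eqref{gamma}, being finite sums, converge
along it. Taking nearly optimal $f_j$ shows that $\gamma$ is upper
semicontinuous and, when $(G_j,x_j)=(G,x)$, that there is a maximizer.

\begin{proposition}\label{key}
For every deterministic rooted graph $(G,\rho)$ and every $n\geq1$,
\[
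 \log\#B_G(\rho,n)\ \geq\ \frac34\sum_{k=0}^{n-1}\rE^G_\rho\big[\gamma(G,X_k)\big].
\]
\end{proposition}

\begin{proof}
Write $\rE=\rE^G_\rho$ and let $B$ be the vertex set of $B_G(\rho,n)$. For each
vertex $x$, fix a maximizer $f_x$ in \eqref{gamma}. For $0\leq k<n$ and $z\in B$
set
\begin{equation}\label{bets}
 D_k=f_{X_k}(X_{k+1})-f_{X_k}(X_k),\qquad
 W(z)=\prod_{k=0}^{n-1}\big(1+D_k\,f_{X_k}(z)\big).
\end{equation}
Then $|D_k|\leq1$, $\rE[D_k\mid\cF_k]=0$ and $\rE[D_k^2]=\rE[\gamma(G,X_k)]$.

For fixed $z$, the factor of index $k$ in $W(z)$ is at least $\frac12$, is
$\cF_{k+1}$-measurable, and has conditional mean $1$ given $\cF_k$. So $W(z)$ is
positive with mean $1$. Since $X_n\in B$,
\begin{equation}\label{fair}
 \rE[W(X_n)]\leq\sum_{z\in B}\rE[W(z)]=\#B .
\end{equation}
On the other hand, $\rE[f_{X_k}(X_n)\mid\cF_{k+1}]=f_{X_k}(X_{k+1})$ because
every $f_x$ is harmonic. Hence
\begin{equation}\label{gain}
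 \rE\big[D_kf_{X_k}(X_n)\big]=\rE\big[D_k\big(f_{X_k}(X_k)+D_k\big)\big]=\rE[D_k^2].
\end{equation}
Now use in turn \eqref{fair} with Jensen's inequality, the
bound\footnote{The difference of the two sides vanishes at $0$ and has
derivative $u(1+2u)/(1+u)$.} $\log(1+u)\geq u-u^2$ for $u\geq-\frac12$ together
with $f_x^2\leq\frac14$, and \eqref{gain}:
\[
 \log\#B\ \geq\ \rE[\log W(X_n)]
 \ \geq\ \sum_{k=0}^{n-1}\rE\Big[D_kf_{X_k}(X_n)-\tfrac14D_k^2\Big]
 \ =\ \frac34\sum_{k=0}^{n-1}\rE[D_k^2].\qedhere
\]
\end{proof}

The functions $f_x$ do not occur in the statement of the proposition, so they
need not be chosen measurably or invariantly when $G$ is random.

\begin{proof}[Proof of Theorem~\ref{main}]
By stationarity, $c=\mathbb{E}[\gamma(G,X_k)]$ does not depend on $k$. Averaging
Proposition~\ref{key} over the graph gives
$\frac34cn\leq\mathbf{E}[\log\#B_G(\rho,n)]=o(n)$, so $c=0$. Thus, almost surely,
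$\rE^G_\rho[\gamma(G,X_k)]=0$ for all $k$. For each vertex $x$ there is a $k$ with
$\rP^G_\rho(X_k=x)>0$. Hence $\gamma(G,\cdot)$ vanishes identically and $G$ is
Liouville.
\end{proof}

\subsection{Extensions}\label{extensions}

\begin{proof}[Proof of Theorem~\ref{quenched}]
By stationarity and the Markov property, $Y_k=\gamma(G,X_k)$ is a stationary
sequence with values in $[0,1]$. Let $\mathcal{I}$ be its invariant
$\sigma$-algebra. By Birkhoff's theorem, $n^{-1}\sum_{k<n}Y_k$ converges almost
surely to a limit $Y$, and $Y=\mathbb{E}[Y_k\mid\mathcal{I}]$ for every $k$. In
particular $\mathbb{E}[Y_k\mathbf{1}_{Y=0}]=0$. So, almost surely, $Y>0$ as soon
as some $Y_k$ is positive.

For almost every $(G,\rho)$, the convergence and this last implication hold
$\rP^G_\rho$-almost surely. If such a graph is not Liouville, the walk has
positive probability of visiting a vertex where $\gamma>0$, so that
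$\rE^G_\rho[Y]>0$. Proposition~\ref{key} and bounded convergence then give
\[
 \liminf_{n\to\infty}n^{-1}\log\#B_G(\rho,n)\geq\tfrac34\,\rE^G_\rho[Y]>0.\qedhere
\]
\end{proof}

Theorem~\ref{quenched} implies Theorem~\ref{main} by Fatou's lemma. It also
covers graphs whose mean entropy is infinite.

\begin{example}
Attach $N_x\geq1$ leaves to each $x\in\mathbb{Z}^3$, where the $N_x$ are i.i.d.,
$N_0$ is integrable and $N_0\log N_0$ is not. Bias this law by $6+2N_0$, and
choose the root among the origin and its leaves proportionally to the degree.
Translation invariance shows that the result is stationary, and
$\#B_G(\rho,n)=O(n^3)$ almost surely by the law of large numbers. Yet
$h_1=\mathbf{E}[\log\deg(\rho)]=\infty$, and the expectation in \eqref{subexp} is
infinite for every $n\geq 1$.
\end{example}

On its way to Theorem~\ref{main}, the paper \cite{BC12} proves the following
statement, which has a weaker hypothesis and a stronger conclusion. Two small
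changes to our argument recover it.

\begin{proposition}\label{tail}
If $(G,\rho)$ is stationary and $h_n=o(n)$, then almost surely the tail
$\sigma$-algebra of the walk is trivial under $\rP^G_\rho$.
\end{proposition}

\begin{proof}
First, let the functions depend on time. Take for $\cH(G)$ the set of
$f:\V(G)\times\mathbb{Z}_+\to[-\frac12,\frac12]$ such that
$f(x,t)=\rE^G_x[f(X_1,t+1)]$ for all $x,t$, and use the increment
$f(X_1,1)-f(x,0)$ in \eqref{gamma}. In \eqref{bets}, put
$D_k=f_{X_k}(X_{k+1},1)-f_{X_k}(X_k,0)$ and replace $f_{X_k}(z)$ by
$f_{X_k}(z,n-k)$. Since
$\rE[f_{X_k}(X_n,n-k)\mid\cF_{k+1}]=f_{X_k}(X_{k+1},1)$, the computations of
Section~\ref{proof} are unchanged, and so is the compactness argument.

Second, with $p(z)=\rP^G_\rho(X_n=z)$, replace \eqref{fair} by
\[
 \rE[p(X_n)W(X_n)]\leq\sum_{z\in B} p(z)\,\rE[W(z)]=1 .
\]
Jensen's inequality gives $\rE[\log W(X_n)]\leq-\rE[\log p(X_n)]=H_n(G,\rho)$.
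So Proposition~\ref{key} holds for the new $\gamma$ with $H_n(G,\rho)$ on the
left, and as before $\gamma(G,\cdot)\equiv0$ almost surely. Since $\cH(G)$ is
stable under shifts of time, this means that $f(y,t+1)=f(x,t)$ for all
$f\in\cH(G)$, all $t$ and all neighbors $x,y$.

Let $A\subset\V(G)^{\mathbb{Z}_+}$ be a tail event and let $\theta$ be the shift
on sequences. For each $t$ there is a unique event $A_t$ with
$A=\theta^{-t}A_t$, and $A_t=\theta^{-1}A_{t+1}$. By the Markov property,
$f(x,t)=\rP^G_x(A_t)-\frac12$ belongs to $\cH(G)$, and
\[
 \rP^G_\rho(A\mid\cF_t)=f(X_t,t)+\tfrac12=f(\rho,0)+\tfrac12=\rP^G_\rho(A).
\]
Thus $A$ is independent of every $\cF_t$, hence of itself.
\end{proof}

\begin{remark}
We do not reprove the converse statements, which deduce $h_n=o(n)$ from tail
triviality or from the Liouville property when $h_1<\infty$. They play no part
in Theorem~\ref{main}. See \cite[Theorem 3.2]{BC12}, \cite{CL16} and
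\cite[Section 2.3]{Sal22}.
\end{remark}

\section{Applications}\label{appli}

\subsection{Unimodular random graphs}

A random rooted graph is \emph{unimodular} \cite{AL07} if
$\mathbf{E}[\sum_xF(G,\rho,x)]=\mathbf{E}[\sum_xF(G,x,\rho)]$ for every
nonnegative Borel function $F$ of a graph with two ordered roots.

\begin{corollary}
Let $(G,\rho)$ be unimodular with $\mathbf{E}[\deg(\rho)]<\infty$. If
$\liminf_n n^{-1}\log\#B_G(\rho,n)=0$ almost surely, then $G$ is almost surely
Liouville.
\end{corollary}

\begin{proof}
We use the standard biasing by the degree \cite[Section 2.2]{BC12}. For a Borel
function $\varphi\geq0$ on $\mathcal{G}_\bullet$, the choice
$F(G,x,y)=m(x,y)\varphi(G,y)$ gives
\[
 \mathbf{E}\big[\deg(\rho)\,\rE^G_\rho[\varphi(G,X_1)]\big]
 =\mathbf{E}\big[\deg(\rho)\,\varphi(G,\rho)\big].
\]
So the law of $(G,\rho)$ biased by $\deg(\rho)$ is stationary. It has the same
null sets as the original law, and Theorem~\ref{quenched} applies.
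\end{proof}

For comparison, the entropy criterion asks for
$\mathbf{E}[\deg(\rho)\log\deg(\rho)]<\infty$ in this setting
\cite[Section 2.3]{Sal22}.

\subsection{Planar maps}

In \cite{BC12}, Theorem~\ref{main} is applied to the uniform infinite planar
quadrangulation. The triangulation is left aside there, because the available
volume bounds were almost sure ones. Such bounds suffice for
Theorem~\ref{quenched}. The uniform infinite planar triangulation is stationary
\cite{AS03} and satisfies $\#B_G(\rho,n)\leq n^{4+o(1)}$ almost surely
\cite{Ang03}, so it is almost surely Liouville. This conclusion is not new: both
maps are now known to be recurrent, by a much deeper argument \cite{GGN13}.

\end{document}
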